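\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Character degree graphs with at most eight vertices]{Character degree graphs of solvable groups with at most eight vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite solvable group and let $\Delta(G)$ be its character degree graph. We describe the connected components of the complement of $\Delta(G)$ in terms of semilinear actions, and we extend P\'alfy's inequality for disconnected graphs to each of these components. As an application we determine all graphs with at most eight vertices that occur as $\Delta(G)$. This decides every case left open in the classifications of the graphs with five, six, seven and eight vertices.
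\end{abstract}
\maketitle

\section{Introduction}

All groups in this paper are finite, and all characters are complex.

The vertices of the \emph{character degree graph} $\Delta(G)$ of a group $G$ are the primes that divide the degree of some irreducible character of $G$. Two of them are adjacent when their product divides such a degree. A basic problem, going back to Huppert \cite{mainz}, asks which graphs arise from solvable groups.

Several restrictions are known for solvable $G$. The complement $\overline\Delta(G)$ has no triangle \cite{palfy1}, and in fact it is bipartite \cite{ACDKP}. If $\Delta(G)$ has two connected components, of sizes $a\le b$, then $b\geq 2^a-1$ \cite{palfy2}. Graphs of diameter three exist \cite{lewis3}, and they have been analysed in \cite{CDPS} and \cite{sass}.

The graphs with at most four vertices were classified by Huppert and Zhang \cite{mainz}, \cite{zhang}. Beyond this the classification has remained incomplete. In 2004 Lewis decided all graphs with five vertices but one \cite{lewis5}. Nine graphs with six vertices were left undecided in \cite{BLL}, and forty-four with seven vertices in \cite{LMS}. The recent work of Lewis and Summers on eight vertices \cite{LS} also leaves many cases open. We settle all of them.

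\medbreak A vertex is \emph{complete} if it is adjacent to all other vertices. A \emph{star} is a complete bipartite graph $K_{1,m}$, $m\geq 1$. For $m,k\geq 1$, let $B(m,k)$ be obtained from $K_{2,m}$ by attaching $k$ new pendant vertices to one vertex of the part of size two. For instance, $B(1,1)$ is the path on four vertices.

\begin{theorem}\label{main}
Let $\Delta$ be a graph with at most eight vertices, exactly $c$ of which are complete. Then $\Delta\cong\Delta(G)$ for some solvable group $G$ if and only if every connected component of the complement of $\Delta$ is a single vertex or a star, with at most one exception, and the exception is one of the following:
\begin{enumerate}
\item[(i)] $K_{2,m}$, where $m\geq 2$ and $m+c\geq 3$;
\item[(ii)] $B(m,k)$, where $k+c\geq 3$.
\end{enumerate}
\end{theorem}

Thus exactly $9$, $17$, $28$ and $47$ graphs occur with $5$, $6$, $7$ and $8$ vertices, respectively. The main content is the necessity of the conditions. For their sufficiency we quote the known examples of diameter three.

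\medbreak Most of the proof does not depend on the number of vertices, and it yields the following.

\begin{theorem}\label{ineq}
Let $G$ be a solvable group and let $c$ be the number of complete vertices of $\Delta(G)$. Let $\C$ be a connected component of $\overline\Delta(G)$ whose two parts have sizes $1\le a\leq b$. Then:
\begin{enumerate}
\item[(i)] $b+c\geq 2^a-2$, and the inequality is strict if $c=0$.
\item[(ii)] If $\C$ is not a complete bipartite graph, then $b+c\geq 2^a$.
\end{enumerate}
\end{theorem}

When $\Delta(G)$ is disconnected, part (i) is P\'alfy's inequality.

\medbreak Our use of Gallagher's theorem resembles the way Natale and Pacheco Rodr\'iguez control the prime graph of an equivariantization \cite[Propositions 6.1 and 7.3]{NP}. A simple object is either moved by the acting group, which puts primes into the dimension, or it can be multiplied by representations of that group, by an analogue of Gallagher's theorem, which produces edges. For groups this alternative is classical; see \cite[Chapter V]{MW}. In \cite{NP} it serves to count connected components. Here we apply it to \emph{every} irreducible character of a suitable normal $p$-subgroup, in order to locate all the missing edges.

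Several other ideas are borrowed. The reduction to semilinear groups and the counting of primitive prime divisors come from \cite{palfy1}, \cite{palfy2}, \cite{zhang}. Lemma \ref{special} is a case of results in \cite{isaacs2} and \cite{noritzsch}. Lower central factors that are copies of one finite field appear in \cite{lewis3} and \cite{CDPS}, and the use of eigenvectors in the associated Lie algebra is Higman's \cite{higman}.

\medbreak Section \ref{prelim} collects facts on degrees and semilinear groups. In Section \ref{inner} we attach a normal $p$-subgroup to a pair of non-adjacent primes. The components of $\overline\Delta(G)$ are described in Section \ref{components}. In Section \ref{lie} one remaining configuration is excluded by a Lie algebra argument. Section \ref{proofs} contains the examples and the proofs of the theorems above.

\section{Degree graphs and semilinear groups}\label{prelim}

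From now on $G$ is a solvable group. We put
$$F=F(G),\qquad H=G/F,\qquad V=\Irr(F/\Phi(G)).$$
By theorems of Gasch\"utz, $V$ is a faithful completely reducible $H$-module, $G/\Phi(G)$ splits over $F/\Phi(G)$, and a normal subgroup which is nilpotent modulo the Frattini subgroup is nilpotent \cite[Chapter III]{huppert}. Stabilizers are indicated by subscripts. Standard facts on coprime action, such as Glauberman's lemma \cite[13.8]{isaacs}, are used freely.

\subsection{The graph $\Delta(G)$}
By It\^o's theorem, a prime fails to be a vertex exactly when the corresponding Sylow subgroup is normal and abelian. So the vertex set is $\pi(H)\cup\pi_0$, where $\pi(H)$ is the set of prime divisors of $|H|$ and $\pi_0$ is the set of primes with a normal nonabelian Sylow subgroup. Any two primes in $\pi_0$ are adjacent. The word \emph{adjacent} will always refer to $\Delta(G)$, and $\N(s)$ is the set of vertices other than $s$ that are not adjacent to $s$.

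\begin{lemma}\label{gallagher}
Let $N\trianglelefteq G$ and suppose that $\theta\in\Irr(N)$ extends to $G_\theta$. Let $s$ be a prime not dividing $\theta(1)$. Then $s$ divides the degree of no irreducible character of $G$ over $\theta$ if and only if $G_\theta/N$ contains a Sylow $s$-subgroup of $G/N$ as an abelian normal subgroup.
\end{lemma}

\begin{proof}
By the theorems of Clifford and Gallagher these degrees are the numbers $|G:G_\theta|\theta(1)\beta(1)$ with $\beta\in\Irr(G_\theta/N)$. Apply It\^o's theorem.
\end{proof}

The lemma applies to $N=F$ and $\theta\in V$, and also when $N$ is a Sylow subgroup.

\begin{lemma}\label{normal-sylow}
Let $p\in\pi_0$ and $w\in\N(p)$. Then the Sylow $w$-subgroups of $G$ are abelian and centralize $O_{p'}(F)$. Moreover, $\N(w)\cap\pi_0=\{p\}$.
\end{lemma}

\begin{proof}
Let $\theta$ be a nonlinear irreducible character of $O_p(G)$. The group $G_\theta/O_p(G)$ has an abelian normal Sylow $w$-subgroup of full order, and it contains a normal nilpotent copy of $O_{p'}(F)$. This gives the first claim. The second follows because $w\in\pi(H)$ and $C_G(F)\le F$.
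\end{proof}

\subsection{Semilinear groups}
If $W$ is a field of order $p^n$, then $\Gamma(W)$ denotes the group of maps $x\mapsto ax^\sigma$, with $a\neq 0$ and $\sigma$ a field automorphism. Those with $\sigma=1$ are called \emph{multiplications}. We need the following known result; see \cite[Lemma 4]{zhang}, and also \cite{casolo} and \cite[\S10]{MW}.

\begin{theorem}\label{Nt}
Let a solvable group $X$ act faithfully and completely reducibly on a finite module $W$, and let $t$ be a prime divisor of $|X|$. Suppose that the stabilizer of every nonzero vector contains a Sylow $t$-subgroup of $X$ as a normal subgroup. Then $W$ is irreducible, and either $X\leq\Gamma(W)$, or $|W|=9$, $t=3$ and $X$ is $\operatorname{SL}(2,3)$ or $\operatorname{GL}(2,3)$.
\end{theorem}

A \emph{primitive prime divisor} of $p^e-1$ is a prime modulo which $p$ has order $e$. We write $n_t$ for the $t$-part of $n$.

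\begin{lemma}\label{semi}
In Theorem \ref{Nt}, suppose that $X\le\Gamma(W)$ and $|W|=p^n$. Let $K$ be the group of multiplications in $X$, let $T$ be a Sylow $t$-subgroup, and put $L=[K,T]$.
\begin{enumerate}
\item[(i)] The prime $t$ does not divide $|K|$, $T$ is cyclic, $O^{t'}(X)=LT$, $C_L(T)=1$, and
$$|L|=(p^n-1)/(p^{n/|T|}-1).$$
This number is prime to $p^{n/|T|}-1$, and $L$ spans the field $W$. If $t=2$, then $p=2$.
\end{enumerate}
Assume in addition that $t$ is odd.
\begin{enumerate}
\item[(ii)] If $n_t\mid e\mid n$, then $p^e-1$ has a primitive prime divisor, and it divides $|L|$.
\item[(iii)] Let $LT$ act on an elementary abelian $p$-group $M\neq0$. Suppose that $L$ acts fixed point freely and that each vector is fixed by a conjugate of $T$. Then $|M|=p^n$, and $L$ preserves no nonzero bilinear form on $M$.
\item[(iv)] If $a\not\equiv b \pmod n$, then $p^a+p^b\not\equiv p^d\pmod{|L|}$ for all $d$.
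\end{enumerate}
\end{lemma}

\begin{proof}
(i) Nontrivial multiplications fix no nonzero vector. So $t\nmid|K|$, and $T$ is conjugate to a group of field automorphisms. The $|L|$ Sylow $t$-subgroups each fix $p^{n/|T|}-1$ nonzero vectors, and these sets partition $W\setminus\{0\}$. This gives $|L|$. The coprimality expresses $C_L(T)=1$, and $L$ spans $W$ because $|L|>p^{n/2}$. If $t=2$, then the odd number $|L|$ is divisible by $p^{n/|T|}+1$.

(ii) The cyclotomic value $\Phi_e(p)$ divides $|L|$. The only possible exception to Zsigmondy's theorem is $p=2$, $e=6$. In that case $t=3=\Phi_6(2)$ would divide $|L|$.

(iii) Let $Z\le L$ have order a primitive prime divisor of $p^n-1$. Then $ZT$ is a Frobenius group, so $|M|=y^{|T|}$ with $y=|C_M(T)|$. Counting as in (i) gives $|L|=(y^{|T|}-1)/(y-1)$, whence $|M|=p^n$. A nonzero invariant form would make $|L|$ divide $p^j+1$ for some $0\le j<n$. Then $j\in\{0,n/2\}$, whereas $|L|>p^{n/2}+1$.

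(iv) Multiply by a power of $p$ so that $0\le a,b,d\le k$ with $k$ minimal. Then $k\le 2n/3$. The integer $D=p^a+p^b-p^d$ is nonzero and $|D|<p^{k+1}$. If $k<n-n/t$, then $|D|<|L|$. Otherwise $t=3$ and $\{a,b,d\}=\{0,n/3,2n/3\}$, and again $|D|<|L|$.
\end{proof}

\section{Non-adjacent divisors of the index of the Fitting subgroup}\label{inner}

A pair $\{s,t\}\subseteq\pi(H)$ of non-adjacent primes will be called an \emph{inner edge} of $\overline\Delta(G)$. We first study inner edges for which $s$ divides $|F(H)|$. Proposition \ref{always} will show that there are no others.

\begin{lemma}\label{summand}
Let $\{s,t\}$ be an inner edge with $s\mid|F(H)|$. Put $W=[V,O_s(H)]$ and $U=C_V(O_s(H))$. Then $O^{t'}(H)$ centralizes $U$, $t\nmid|F(H)|$, and Theorem \ref{Nt} applies to the group induced by $H$ on $W$.
\end{lemma}

\begin{proof}
We have $V=W\oplus U$. If $0\neq v\in W$ and $u\in U$, then $s$ divides $|H:H_{v+u}|$. By Lemma \ref{gallagher}, $H_v$ contains a unique Sylow $t$-subgroup of $H$, and $H_{v+u}\le H_v$ contains one as well. So this subgroup centralizes $U$ and acts faithfully on $W$. Finally, $O_t(H)$ fixes every vector of $W$ and of $U$, so it is trivial.
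\end{proof}

Since $W=[V,O^{t'}(H)]$, the pair $(W,U)$ is determined by either of $s$ and $t$. We call the edge \emph{exceptional} if the group induced on $W$ is not semilinear. In that case $|W|=9$ and $(s,t)=(2,3)$.

\subsection{The subgroup $P$}
Suppose that the edge is not exceptional, and write $|W|=p^n$. The field of multiplications on $W$ is spanned by the image of $H'$, so it depends only on $W$. Let $K$ be the group of elements of $C_H(U)$ acting on $W$ as multiplications. It is a cyclic normal $p'$-subgroup of $H$. Let $T$ be a Sylow $t$-subgroup of $H$ and let $L=[K,T]$. Then $O^{t'}(H)=LT$ acts faithfully on $W$, and Lemma \ref{semi} applies to it.

Let $P$ be the nilpotent residual of the preimage of $K$ in $G$. Let $A$ be a Hall $p'$-subgroup of this preimage, and put $F_0=O_{p'}(F)$ and $\overline G=G/P$. Modulo $\Phi(G)$, the group $P$ is the factor of $F/\Phi(G)$ dual to $W$. By Gasch\"utz's theorem $P$ is a $p$-group, and $P$ does not change if $K$ is replaced by a nontrivial subgroup. The image $\overline A$ is nilpotent and normal in $\overline G$. The group $K=A/F_0$ acts on $P$, and
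\begin{equation}\label{residual}
P=[P,R]\qquad\text{for all } 1\ne R\le K.
\end{equation}

\begin{lemma}\label{quotient}
The group $\overline G$ has a normal subgroup $\hat L$ which maps isomorphically onto $L$ and is transitive on the Sylow $t$-subgroups of $\overline G$. Moreover, $\overline G$ has an abelian normal Sylow $s$-subgroup, contained in $\overline A$.
\end{lemma}

\begin{proof}
Let $0\ne v\in W$ and $\eta\in\Irr(F_0)$. The orbit of $v\times\eta\in\Irr(F)$ has length divisible by $s$. Hence $t\nmid\eta(1)$, and the unique Sylow $t$-subgroup of $H_v$ fixes $\eta$. As $\eta$ is arbitrary and $F_0$ is nilpotent, $O^{t'}(G)$ centralizes $F_0$.

Consequently $A_0=C_{\overline A}(\overline F_0)$ covers $L$. It is normal in $\overline G$, and it is abelian because it is cyclic modulo a central subgroup. Let $\hat T$ be a Sylow $t$-subgroup of $\overline G$. By coprime action, $\hat L=[A_0,\hat T]$ maps isomorphically onto $L$. Since $O^{t'}(\overline G)\le \overline FA_0\hat T$ and $\overline FA_0$ centralizes $A_0$, we have $\hat L=[A_0,O^{t'}(\overline G)]\trianglelefteq \overline G$. The preimage of $LT$ in $\overline G/\hat L$ is nilpotent modulo the Frattini subgroup, because $T$ centralizes $U$. So it is nilpotent, and $\hat L\hat T\trianglelefteq\overline G$.

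The group $M=C_{\overline G}(\hat L)$ consists of the elements acting on $W$ as multiplications. Thus $\hat L$ is central in $M$ and embeds in $M/M'$. Every $\varphi\in\Irr(M)$ can therefore be multiplied by a linear character so as to lie over a faithful character of $\hat L$. It then induces an irreducible character of $\overline G$, whose degree $\varphi(1)|\overline G:M|$ is divisible by $t$. Hence $s$ divides neither $\varphi(1)$ nor $|\overline G:M|$. By It\^o's theorem the Sylow $s$-subgroup is abelian and normal. Its image in $H$ is $O_s(H)$, which lies in $K$.
\end{proof}

For a prime $r$, let $R_r$ denote the Sylow $r$-subgroup of $K$.

\begin{lemma}\label{local}
Let $\chi\in\Irr(G)$ lie over $\theta\in\Irr(P)$.
\begin{enumerate}
\item[(i)] Suppose that $A$ contains an abelian Sylow $r$-subgroup of $G$, as it does for $r=s$. Then $r\mid\chi(1)$ if and only if $R_r$ moves $\theta$.
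\item[(ii)] Suppose that $t$ divides the degree of no irreducible character over $\theta$, as is the case if $R_s$ moves $\theta$. Then $K_\theta\cap L=1$, and so $|L|$ divides $\chi(1)$.
\item[(iii)] $|P:P'|=p^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The subgroup $PO_r(A)$ is normal, of index prime to $r$, and it is an abelian coprime extension of $P$. Apply Lemma \ref{gallagher} to it.

(ii) Let $N/P$ be the subgroup of $\hat L$ corresponding to $K_\theta\cap L$, and let $\hat\theta$ be the canonical extension of $\theta$ to $N$. If $\lambda\in\Irr(N/P)$ is faithful, then the stabilizer of $\lambda\hat\theta$ centralizes $N/P$. This stabilizer contains a Sylow $t$-subgroup, and $C_L(T)=1$. Hence $N=P$.

(iii) The group $M=\Irr(P/P')$ contains $W$. By \eqref{residual} and (ii), each nontrivial element of $M$ is fixed by exactly one of the $|L|$ Sylow $t$-subgroups $\hat T$ of $\overline G$. Therefore
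$$|M|-|W|=|L|\,\bigl(|C_M(\hat T)|-|C_W(\hat T)|\bigr).$$
If $M\neq W$, then comparing $p$-parts gives the contradiction $|W|=|C_W(\hat T)|$.
\end{proof}

If $t\neq p$, choose a Sylow $t$-subgroup of $G$ normalizing $A$. This gives a coprime action of $KT$ on $P$.

\begin{lemma}\label{classes}
Suppose that $t\ne p$.
\begin{enumerate}
\item[(i)] A conjugacy class of $P$ that is moved by $R_s$ is fixed by exactly one conjugate of $T$ in $KT$, and by no nontrivial element of $L$.
\item[(ii)] The same holds for an element moved by $R_s$ in a $KT$-invariant central factor of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement in (i) holds for irreducible characters, by Lemmas \ref{quotient} and \ref{local}. The actions of $KT$ on characters and on classes are isomorphic \cite[Theorem 13.24]{isaacs}. For (ii), apply (i) to a representative fixed by the stabilizer of the given element.
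\end{proof}

\subsection{Arbitrary inner edges}

\begin{proposition}\label{always}
One of the two primes of any inner edge divides $|F(H)|$.
\end{proposition}

\begin{proof}
Suppose that neither $s$ nor $t$ divides $|F(H)|$. Then $\{s,t\}$ is an inner edge of $\overline\Delta(H)$. By induction on $|G|$, the results above apply to $H$ in place of $G$. In this proof only, $P\trianglelefteq H$, $K$, $L$, $T$ and $p^n$ denote the objects so obtained. Since $p$ divides $|F(H)|$, we have $p\neq t$. So the edge is not exceptional and $t$ is odd. We regard $S=R_s$ as a Sylow subgroup of $H$. Then $O^{s'}(H)=PS$.

Let $E\le P$ be minimal among the normal subgroups of $H$ not centralized by $S$, and put $E_0=C_E(S)$. By minimality, $M=E/E_0$ is a chief factor of $H$ and $E_0=[E,P]$. The group $E_0$ is centralized by $PS$, and it is therefore elementary abelian. No Sylow $s$-subgroup of $H$ fixes a nonzero element of $M$. By Lemma \ref{classes}, Lemma \ref{semi}(iii) applies to $M$.

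For $v\in V$ put $M_v=E_vE_0/E_0$. A character $1\ne\psi\in\Irr(M_v)$ determines, together with $v$, an irreducible character of $(F/\Phi(G))\rtimes E$, whose stabilizer in $H$ is $EH_{v,\psi}$. This subgroup has index divisible by $s$. Therefore
\begin{equation}\label{star}
\text{some Sylow $t$-subgroup of $H$ fixes both $v$ and $\psi$.}
\end{equation}
Choose an irreducible summand $V_1$ of $V$ on which $E$ acts nontrivially. If $E_0$ acts trivially on $V_1$, let $B=E_0$. Otherwise let $B$ be a subgroup of index $p$ in $E_0$ with $C_{V_1}(B)\ne0$.

\medbreak Suppose first that $E'\le B$. Then $E/B\cong M\times E_0/B$ is elementary abelian. We claim that $M_v$ is a hyperplane of $M$ for some $v$. If $B=E_0$, take $v\ne 0$ in an irreducible $E$-submodule of $V_1$. If $B\neq E_0$, the kernel in $E/B$ of an irreducible $E$-submodule of $C_{V_1}(B)$ is a complement to $E_0/B$. It is not normalized by $P$, because $[E,P]=E_0$. So we can take for $v$ a sum of two nonzero vectors from submodules with different kernels.

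As $|L|$ is prime to $p-1$, no nontrivial element of $L$ normalizes $M_v$. Hence at most one conjugate of $T$ does. By \eqref{star} this conjugate centralizes $M_v$. This is impossible, since $|C_M(T)|\le p^{n/3}<p^{n-1}$.

\medbreak Suppose now that $E'\not\le B$. The commutator gives a nonzero form on $M$ with values in $E_0/B$. Since $L$ preserves no such form and $|L|$ is prime to $p-1$, a generator $\ell$ of $L$ satisfies $B^\ell\neq B$. No Sylow $t$-subgroup of $H$ normalizes both $B$ and $B^\ell$, because $\langle T_1,T_1^\ell\rangle=LT$ for each conjugate $T_1$ of $T$.

The map $M\to E_0/(B\cap B^\ell)$ induced by $x\mapsto x^p$ is a pair of linear forms if $p$ is odd, and a pair of quadratic forms if $p=2$. We have $n\ge3$. If $p=2$, then $n$ is even, since the group $S$ of odd order acts on $M$ by field multiplications and preserves a nonzero form; so $n\geq6$. By the Chevalley--Warning theorem there is $x\in E\setminus E_0$ with $x^p\in B\cap B^\ell$.

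Choose irreducible $\langle x,E_0\rangle$-submodules of $C_{V_1}(B)$ and $C_{V_1}(B^\ell)$. After multiplying $x$ by an element of $E_0$, we may assume that it centralizes both. Let $v$ be the sum of a nonzero vector from each. Then $M_v\neq0$. As $t$ is odd, a $t$-subgroup fixing $v$ normalizes $B$ and $B^\ell$. This contradicts \eqref{star}.
\end{proof}

\section{The connected components of the complement}\label{components}

In this section $\C$ is a connected component of $\overline\Delta(G)$ which is neither a single vertex nor a star.

By Lemma \ref{normal-sylow}, $\C$ contains an inner edge. Inner edges with a common vertex have the same module $W$. If a prime of $\pi_0$ is not adjacent to one of their vertices, then it is the characteristic of $W$, by the same lemma. In particular, an exceptional edge is a whole component, so it does not occur in $\C$.

Fix an inner edge of $\C$, and consider the vertices that can be reached from it along inner edges. Let $\K$ be the set of those dividing $|F(H)|$, and let $\F$ be the set of the others. They all share the objects $W$, $U$, $p^n$, $K$ and $P$ of Section \ref{inner}. For $q\in\F$ we write $T_q$ and $L_q$ for $T$ and $L$.

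The set $\F$ contains an odd prime, since otherwise $p=2\notin\pi_0$ and $\C$ would be a star. By Lemma \ref{semi}(ii), $K$ has a subgroup $Z$ whose order is a primitive prime divisor of $p^n-1$. It lies in every $L_q$. By Lemma \ref{semi}(iii),
\begin{equation}\label{moves}
\text{if $P'\ne1$ and $q\in\F$ is odd, then $L_q$ does not centralize $P'$.}
\end{equation}

We say that $P$ is of \emph{extraspecial type} if it is nonabelian and some nontrivial subgroup of $K$ fixes all its nonlinear irreducible characters.

\begin{lemma}\label{special}
If $P$ is of extraspecial type, then $P'\le Z(P)$ and $n$ is even. Moreover, $Z$ centralizes $P'$ and fixes all nonlinear irreducible characters of $P$.
\end{lemma}

\begin{proof}
Let $R$ be a subgroup as in the definition. It moves exactly $p^n-1$ irreducible characters, hence exactly $p^n-1$ classes by Brauer's permutation lemma. It moves every class outside $P'$. So the nontrivial cosets of $P'$ are classes, and $R$ fixes the classes inside $P'$. It follows that $R$ centralizes $P'$, and hence so does $P=[P,R]$.

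For $x\notin P'$ we now have $P'=[x,P]$, so $|P'|<p^n$ and $Z$ centralizes $P'$. Also, each $1\neq\mu\in\Irr(P')$ defines a nondegenerate alternating form on $P/P'$. Thus $n$ is even and just one irreducible character lies over $\mu$.
\end{proof}

\subsection{The prime $p$}

\begin{lemma}\label{central}
Suppose that $P$ is nonabelian. Let $w\ne p$ be a prime, and let $M\trianglelefteq G$ be generated by $w$-elements and centralize $W$. If $w$ is a vertex of $\Delta(M)$, then $w$ is adjacent to $p$.
\end{lemma}

\begin{proof}
By coprime action $M$ centralizes $P$. So $MP$ is a central product over $D=M\cap P\le Z(P)\le P'$. We have $[M,A]\le C_{PA}(P)=Z(P)\times F_0$. For $a\in A$, the map $m\mapsto[m,a]$ is, modulo $F_0$, a homomorphism from $M$ to the $p$-group $Z(P)$. It is therefore trivial, and $A$ centralizes $D$. By \eqref{moves}, $D\ne P'$.

Thus every irreducible character of $D$ lies under a nonlinear one of $P$. Hence the normal subgroup $MP$ has a character degree divisible by $pw$.
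\end{proof}

\begin{lemma}\label{sylow}
Let $p\in\pi_0$ and $w\in\N(p)$. Suppose that the Sylow $w$-subgroups act nontrivially on $W$. Then $P$ is nonabelian, $O_p(G)/P$ is abelian, and one of the following holds:
\begin{enumerate}
\item[(i)] $P$ is of extraspecial type and $w\in\K$;
\item[(ii)] $P$ is not of extraspecial type, $w\in\F$, and $\K\subseteq\N(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H$ acts coprimely on $\hat P=O_p(G)$. Write $\hat P/\Phi(\hat P)=X_1\oplus X_2$, where $X_1$ is dual to $W$ and $K$ centralizes $X_2$. Let $Y=\hat P'/D$ be any chief factor of $G$ with top $\hat P'$. The commutator induces an alternating map on $X_1\oplus X_2$ with values in $Y$.

Let $1\ne\mu\in\Irr(Y)$, and let $X_\mu$ be the radical of the resulting form. By Glauberman's lemma some $\theta_\mu\in\Irr(\hat P/D)$ over $\mu$ is $H_\mu$-invariant. By Lemma \ref{gallagher}, $H_\mu$ contains exactly one Sylow $w$-subgroup $S_\mu$ of $H$. For $\lambda\in\Irr(X_1\oplus X_2)$, the character $\lambda\theta_\mu$ must also be fixed by $S_\mu$, and it determines the restriction of $\lambda$ to $X_\mu$. So $S_\mu$ centralizes $X_\mu$. In particular $X_1\not\le X_\mu$.

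Suppose that $[X_1,X_2]\ne1$. Then $K$ has the same eigencharacters on $Y$ as on $X_1$. The group $PD/D$ contains $Y$ and maps onto $X_1$, so it is nonabelian by Lemma \ref{local}(iii). Thus $Y$ is a quotient of $\Lambda^2X_1$, contrary to Lemma \ref{semi}(iv).

Hence $[X_1,X_2]=1$ and $Y=[X_1,X_1]$, so $P$ is nonabelian. By Lemma \ref{semi}(iii) we have $C_Y(K)=1$. Since $D$ was arbitrary and $K$ centralizes $\hat P/P$, we get $\hat P'\le P$. Also $[X_2,X_2]=1$, so $X_2\le X_\mu$. Together with Lemma \ref{normal-sylow}, this shows that $S=S_\mu$ centralizes $U$ and embeds in $\Gamma(W)$.

\medbreak Assume that $S\cap K\ne1$. This normal subgroup fixes all nonlinear irreducible characters of $P$, so $P$ is of extraspecial type. Then $Z\le H_\mu$, whence $S$ centralizes $Z$ and $S\le K$. Let $\chi\in\Irr(G)$ with $w\mid\chi(1)$. By Lemmas \ref{normal-sylow} and \ref{local}(i), $\chi$ lies over a nontrivial linear character of $P$. So all primes of $\K$ divide $\chi(1)$. Therefore $\F\subseteq\N(w)$ and $w\in\K$.

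\medbreak Assume that $S\cap K=1$. Then $ZS$ is a Frobenius group. The Sylow $w$-subgroups of $H$ are permuted regularly by $L'=[K,S]\geq Z$, and $|L'|$ divides $(p^n-1)/(p^{n/|S|}-1)$. As each $\mu\neq 1$ is fixed by exactly one of them, $L'$ acts fixed point freely on $Y$. So $P$ is not of extraspecial type, $|Y|=y^{|S|}\geq p^n$ with $y=|C_Y(S)|$, and $|L'|=(y^{|S|}-1)/(y-1)$. This forces $|L'|=(p^n-1)/(p^{n/|S|}-1)$. By counting, each nonzero vector of $W$ is fixed by exactly one Sylow $w$-subgroup.

Let $r\in\K$ divide $\chi(1)$. If $p\mid\chi(1)$, then $w\nmid\chi(1)$. Otherwise $\chi$ lies over a linear character $\lambda$ of $\hat P$ that is nontrivial on $P$. Now $\hat P/\hat P'$ is the direct product of $X_1$ and a group centralized by $L'S$. So $H_\lambda$ contains exactly one Sylow $w$-subgroup of $H$. By Lemmas \ref{gallagher} and \ref{normal-sylow}, again $w\nmid\chi(1)$. Thus $\K\subseteq\N(w)$ and $w\in\F$.
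\end{proof}

\subsection{The shape of a component}
Let $f=|\F|$, and let $c$ be the number of complete vertices.

\begin{proposition}\label{shape}
The vertex set of $\C$ is $\K\cup\F$ or $\K\cup\F\cup\{p\}$. For $q\in\F$, every prime divisor of $|L_q|$ is complete or belongs to $\K$, and $|\K|+c\geq2^f-1$. Moreover:
\begin{enumerate}
\item[(i)] Suppose that $P$ is abelian or of extraspecial type. Then $\C$ is complete bipartite and $\K$ is one of its parts. If $p\in\C\setminus\F$, then $c\geq1$ and $|\K|+c\geq2^{f+1}-2$.
\item[(ii)] In the remaining case $\F$ is one of the parts of $\C$, and $p$ is complete or belongs to $\C\setminus\F$. In particular, $|\C\setminus\F|+c\ge2^f$. If $q,q'\in\F$ and $\N(q)\not\subseteq\N(q')$, then $q'$ is adjacent to $p$ and to all prime divisors of $|L_q|$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\C\neq\K\cup\F$, then $p\in\pi_0$ and $\N(p)$ meets $\K\cup\F$. By Lemma \ref{sylow}, $P$ is nonabelian. For any $w\in\N(p)$, Lemma \ref{central} shows that $O^{w'}(G)$ acts nontrivially on $W$. So $w\in\K\cup\F$, by Lemma \ref{sylow} again. This proves the first claim.

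Let $z$ be a prime divisor of $|L_q|$, and let $r\in\K\cap\N(q)$. By Lemma \ref{local}, every degree divisible by $r$ is divisible by $z$. So $\N(z)\subseteq\N(r)$, and $z$ is complete or lies in $\C$. In the latter case $z\in\K$, because $z$ divides $|F(H)|$.

For $\emptyset\ne J\subseteq\F$ put $e_J=\prod_{q\in J}n_q$. Then $p^{e_J}-1$ has a primitive prime divisor $z_J$. This follows from Lemma \ref{semi}(ii), unless $J=\{2\}$, in which case $p=2$ and Zsigmondy's theorem applies. These $2^f-1$ primes are distinct, and $z_J$ divides $|L_q|$ for all $q\in J$.

\medbreak (i) By Lemmas \ref{local} and \ref{special}, a prime $r\in\K$ divides $\chi(1)$ if and only if $\chi$ lies over a nontrivial linear character of $P$. So $\N(r)$ does not depend on $r$. By Lemma \ref{sylow}, every edge of $\C$ has a vertex in $\K$. Hence $\C$ is complete bipartite.

If $p\in\C\setminus\F$, then $P$ is of extraspecial type, $n$ is even and $2\notin\F$. The exponents $2e_J$ then give $2^f-1$ further primes. By \eqref{moves} and Lemma \ref{special}, some Sylow subgroup of $L_q$ moves a nonlinear irreducible character of $P$. The corresponding prime is not in $\K$, so it is complete.

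\medbreak (ii) Here $P$ is nonabelian, so $p$ is a vertex. Let $w\in\N(p)$. If $p\in\pi_0$, then $w\in\F$, by Lemmas \ref{central} and \ref{sylow}.

Suppose that $p\in\pi(H)$. We show that no such $w$ exists, so that $p$ is complete. Lemma \ref{central} excludes $w\in\pi_0$, so $\{p,w\}$ is an inner edge. If its module is $W$, then $R_w\neq 1$ fixes all nonlinear irreducible characters of $P$, contrary to assumption. Otherwise let $N$ be the preimage of $O_w(H)$ if $O_w(H)\neq1$, and let $N=G$ if not. By Lemma \ref{summand}, $O^{w'}(N)$ centralizes $W$. This contradicts Lemma \ref{central}.

Finally, let $s\in\N(q)\setminus\N(q')$. If $p\in\N(q')$, then $\N(q')=\C\setminus\F$ by Lemma \ref{sylow}(ii), which is impossible. So $p$ is adjacent to $q'$. Choose $\chi$ with $sq'\mid\chi(1)$, lying over $\theta\in\Irr(P)$. If $s\in\K$, then $R_s$ moves $\theta$. If $s=p$, then $\theta\ne1$, because $O_p(G)/P$ is abelian; so either $K_\theta=1$ or $p\mid\theta(1)$. In every case $|L_q|$ divides $\chi(1)$, by Lemma \ref{local}(ii).
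\end{proof}

\section{The lower central series of $P$}\label{lie}

We keep the notation of Section \ref{components}.

\begin{proposition}\label{nested}
Suppose that $\Delta(G)$ has at most eight vertices and that $\F=\{q_1,q_2\}$. Then one of $\N(q_1)$ and $\N(q_2)$ contains the other.
\end{proposition}

The proof occupies this section. Assume the contrary. Then we are in case (ii) of Proposition \ref{shape}, so $q_1$ and $q_2$ are odd and different from $p$. Choose
$$r\in\N(q_1)\cap\N(q_2),\qquad r_1\in\N(q_1)\setminus\N(q_2),\qquad r_2\in\N(q_2)\setminus\N(q_1).$$
By Lemma \ref{sylow}(ii) these primes lie in $\K$. Write $R$, $R_1$, $R_2$ for the corresponding Sylow subgroups of $K$, and $L_j$ for $L_{q_j}$.

\subsection{Numerical reductions}
A character of degree divisible by $r_1q_2$ lies over some $\theta\in\Irr(P)$ that is moved by $R_1$ and fixed by $RR_2$. By Lemma \ref{local}(ii), neither $r$ nor $r_2$ divides $|L_1|$. Symmetrically, neither $r$ nor $r_1$ divides $|L_2|$.

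Thus the vertices $p,q_1,q_2,r$ do not divide $|L_1L_2|$, which therefore has at most four prime divisors. Write $n=q_1^aq_2^bm$ with $m$ prime to $q_1q_2$. Lemma \ref{semi}(ii) gives $(a+b+1)d(m)$ such divisors, where $d(m)$ is the number of divisors of $m$. So $m=1$ and $a+b\le3$. If $a+b=3$, then both $r_1$ and $r_2$ divide $|L_1L_2|$. If $a=b=1$, then at least one of them does. After exchanging indices if necessary,
$$n\text{ is odd},\qquad n_{q_2}=q_2,\qquad r_2\mid|L_2|.$$
Note that a prime divisor of $|K|$ divides $|L_2|$ if and only if the order of $p$ modulo that prime is a multiple of $q_2$.

\medbreak Let $\gamma_k$ be the lower central series of $P$. Put $M_k=\gamma_k/\gamma_{k+1}$, and let $\g_k=M_k\otimes\overline{\mathbb F}_p$ be the components of the associated Lie algebra. The space $\g_1$ has a basis $e_i$, $i\in\mathbb Z/n$, on which $K$ acts by the characters $\kappa^{p^i}$, where $\kappa$ is faithful. We refer to $\kappa^x$ as the \emph{weight} $x$. Every weight of $\g_k$ is a sum of $k$ powers of $p$.

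The cyclic group $K$ acts isomorphically on the characters and the classes of $P$. So the existence of $\theta$ gives $C_P(RR_2)\not\le C_P(R_1)$. By symmetry, there are $i_1,i_2$ such that
\begin{equation}\label{layers}
\begin{split}
&\g_{i_1}\text{ has a weight trivial on }RR_2\text{ and not on }R_1,\\
&\g_{i_2}\text{ has a weight trivial on }RR_1\text{ and not on }R_2.
\end{split}
\end{equation}
Since $n$ is odd, a sum of at most two powers of $p$ is nontrivial on every nontrivial subgroup of $K$ of odd order. Hence $i_1,i_2\geq3$.

\medbreak Two sums of at most five powers of $p$ define the same weight only if they are congruent modulo $p^n-1$. To see this, let $N=q_1q_2\geq15$ and $x=p^{n/N}$. The order of $K$ is divisible by $u=1+x+\dots+x^{N-1}$. Adding $ju$, $0<j<x-1$, to a residue modulo $x^N-1$ with at most five nonzero digits in base $x$ produces at least ten nonzero digits.

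We may therefore compare such weights through their cyclic strings of $n$ digits in base $p$. A weight is \emph{regular} if its $n$ cyclic shifts are distinct. This is automatic for one, two or four nonzero digits, and it holds for three unless they are equally spaced.

We call $M_k$ \emph{full} if it is an irreducible $K$-module with regular weights. For $T=T_{q_j}$, each irreducible constituent with regular weights contributes $n-n/|T|$ to $\dim[M_k,T]$, because $T$ permutes its weights freely.

\subsection{Commutators}

\begin{lemma}\label{onto}
Let $q\in\F$, $T=T_q$ and $s\in\N(q)\cap\K$. Let $j,k\geq 1$. Suppose that $M_1,\dots,M_{j+k-1}$ are full and that $R_s$ acts nontrivially on $M_j$. Let $x\in C_{\gamma_j}(T)$ have nonzero image in $M_j$. Then $\ad x$ maps $[M_k,T]$ onto $[M_{j+k},T]$.
\end{lemma}

\begin{proof}
By induction on $k$ and equality of dimensions, $\ad x$ is injective on $[M_l,T]$ for $l<k$. So the subgroup $C=\{h\in P:[x,h]\in\gamma_{j+k}\}$ satisfies $[C,T]\le\gamma_k$. The map $h\mapsto[x,h]$ is a $T$-equivariant homomorphism $C\to M_{j+k}$.

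Let $y\in\gamma_{j+k}$. By Lemma \ref{classes}, the class of $xy$ is fixed by a conjugate of $T$. That conjugate fixes the image of $x$ in $M_j$, so it is $T$ itself. Hence $xy^\tau$ is conjugate to $xy$ for all $\tau\in T$, and $y^{-1}y^\tau$ lies in the image of $C$. Thus $[M_{j+k},T]$ lies in the image of $C$, and so in that of $[C,T]$.
\end{proof}

We draw two consequences. The first is the case $j=1$.
\begin{enumerate}
\item[(A)] If $M_1,\dots,M_k$ are full and all weights of $\g_{k+1}$ are regular, then $M_{k+1}$ is zero or full.
\end{enumerate}
For the second, let $q=\max(q_1,q_2)\geq5$. A weight trivial on $L_q$ has at least $q$ nonzero digits, and $L_q$ centralizes any $M_k$ centralized by $T_q$. Taking $k=j$, we obtain:
\begin{enumerate}
\item[(B)] Suppose that $M_1,\dots,M_{2j-1}$ are full, that $R_s$ acts nontrivially on $M_j$ for some $s\in\N(q)\cap\K$, and that $\g_{2j}$ has a weight with at most four nonzero digits. Then $[\g_j,\g_j]\ne0$.
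\end{enumerate}

\begin{lemma}\label{typeA}
There is an integer $\delta$, prime to $q_2$, with the following property. If $\sigma=p^\delta$ and $k\le q_2$, then all weights of $\g_k$ are cyclic shifts of $1+\sigma+\dots+\sigma^{k-1}$.
\end{lemma}

\begin{proof}
By (A), $M_2$ is full. So there is $\delta$ such that $[e_i,e_j]\ne0$ exactly when $j-i=\pm\delta$.

Let $T=T_{q_1}$ or $T_{q_2}$, and let $0\ne x\in C_{M_1}(T)$. All coordinates of $x$ are nonzero, and the components of $x$ along the cosets of $\langle\delta\rangle\le\mathbb Z/n$ commute with $x$. Since $\ad x$ is injective on $[\g_1,T]$, the group $T$ preserves these cosets. Hence the order of $\delta$ in $\mathbb Z/n$ is divisible by $q_1q_2$. In particular $q_2\nmid\delta$.

Fix $i$, and put $f_j=e_{i+j\delta}$ and $E_{jl}=[f_j,[f_{j+1},\dots,[f_{l-1},f_l]\dots]]$. The vanishing of any of the brackets below is independent of $i$.

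\medbreak\emph{Degree three.} The space $\g_3$ is spanned by the translates of $E_{02}$, $[f_0,E_{01}]$ and $[f_1,E_{01}]$. Their weights are $1+\sigma+\sigma^2$, $2+\sigma$ and $1+2\sigma$. These are regular, and no two are shifts of each other. For $p=2$ this uses $\delta-1\not\equiv\pm(\delta+1)\pmod n$. By (A) and \eqref{layers}, $M_3$ is full, exactly one of the three brackets is nonzero, and $M_4\neq0$.

Each $\N(q_j)\cap\K$ contains an odd prime, so (B) gives $[\g_2,\g_2]\neq0$. If $E_{02}=0$, then $[\g_2,\g_2]$ is spanned by the translates of
$$[E_{01},E_{12}]=[[E_{01},f_1],f_2]=[f_0,[f_1,E_{12}]],$$
and one of the last two expressions is zero. Therefore $E_{02}\neq0$, and $(\ad e_j)^2e_l=0$ for all $j,l$.

\medbreak\emph{Degree four.} Now $\g_4$ is spanned by the translates of $E_{03}$ and $Y=[f_1,E_{02}]$. Suppose that $Y=0$, and let $k<q_2$. By the Jacobi identity, $E_{0,k-1}$ commutes with all generators other than $f_{-1}$ and $f_k$. By induction $\g_{k+1}$ is spanned by the translates of $E_{0k}$, and the lemma follows.

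It remains to exclude $Y\neq0$. From $(\ad f_1)^2[f_0,f_2]=0$ we get $2Y=0$, so $p=2$. The weights of $E_{03}$ and $Y$ are regular and have different numbers of nonzero digits. By (A), $M_4$ is full and $E_{03}=0$. Hence $E_{02}$ commutes with all generators but $f_1$. Also $(\ad f_1)^2=0$, because it is a derivation which kills the generators.

It follows that $\g_5$ is spanned by the translates of $[f_0,Y]$ and $[f_2,Y]$. Their weights are
$$\alpha=2+2^{\delta+1}+2^{2\delta},\qquad \beta=1+2^{\delta+1}+2^{2\delta+1}.$$
Both are regular, and we claim that they are not shifts of each other. A coincidence of exponents can occur in at most one of them, and then their numbers of nonzero digits differ. Otherwise, a shift by $d$ taking $\alpha$ to $\beta$ has $3d\equiv0$ and $1+d\in\{0,\delta+1,2\delta+1\}$ modulo $n$. This is impossible, as $\delta$ has order at least $15$.

By (A), $M_5$ is zero or full, and at most one of $\alpha,\beta$ is a weight of $\g_5$. The space $[\g_3,\g_3]$ is spanned by the translates of
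$$[E_{02},E_{13}]=[[E_{02},E_{12}],f_3]=[f_0,[E_{12},E_{13}]].$$
The inner brackets have weights $\beta$ and $\sigma\alpha$. So $[\g_3,\g_3]=0$.

If $R$ centralizes $M_3$, then $\sigma$ has order $3$ modulo $r$. Since $r\nmid|L_2|$, this forces $q_1=3$, and then $R_2$ acts nontrivially on $M_3$. So the second hypothesis of (B) holds for $j=3$ in all cases. The weights of $\g_6$ have at most four nonzero digits. Hence $M_6=0$.

As each of $M_3,M_4,M_5$ is zero or irreducible, \eqref{layers} shows that $R$ centralizes two of them that are nonzero. But if $R$ centralizes $M_k$, then on $R$ the weights of $\g_{k+1}$ and $\g_{k+2}$ are sums of at most two powers of $p$. These are nontrivial, since $r$ is odd. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nested}]
The order of $\sigma$ modulo $r_2$ is a multiple of $q_2$. By Lemma \ref{typeA}, no weight of $\g_k$ with $k<q_2$ is trivial on $R_2$. So $i_1\geq q_2$ and $M_{q_2}\neq0$.

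Let $z$ be a primitive prime divisor of $p^{q_2}-1$. It divides $1+\sigma+\dots+\sigma^{q_2-1}$, so the subgroup of order $z$ of $L_2$ centralizes $M_{q_2}$. By Lemma \ref{classes}(ii), $R$ centralizes $M_{q_2}$ as well. Thus $r$ divides $1+\sigma+\dots+\sigma^{q_2-1}$. As $r\ne q_2$, the order of $\sigma$ modulo $r$ is $q_2$. Hence $r$ divides $|L_2|$, a contradiction.
\end{proof}

\section{Examples and proof of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{ineq}]
For stars there is nothing to prove. Otherwise Proposition \ref{shape} applies. Let $k$ be the size of the part of $\C$ containing $\K$, and let $l$ be the size of the other part. Then $k+c\geq2^l-1$, except in the case $p\in\C\setminus\F$ of (i), where $k+c\geq2^l-2$ and $c\geq1$. If $\C$ is not complete bipartite, then we are in case (ii) and $k+c\geq2^l$. The theorem follows, since $b\geq k$ and $l\geq a$.
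\end{proof}

The existence part of Theorem \ref{main} rests on the following examples.

\begin{example}\label{products}
If $\Delta(G_1)$ and $\Delta(G_2)$ have no common vertex, then $\overline\Delta(G_1\times G_2)$ is the disjoint union of $\overline\Delta(G_1)$ and $\overline\Delta(G_2)$. If $E$ is a nonabelian $z$-group, then passing from $G$ to $G\times E$ makes $z$ a complete vertex, whether or not it was a vertex before, and changes nothing else.

Let $m>1$, and let $p\equiv1\pmod m$ be an odd prime. A cyclic group of order $m$ acts on the extraspecial group of order $p^3$ and exponent $p$, trivially on the center and fixed point freely on the Frattini quotient. The semidirect product has degrees $1,m,p$. So every star is of the form $\overline\Delta(G)$, with vertices avoiding any given finite set of primes.
\end{example}

\begin{example}\label{affine}
Let $W$ be the field of order $2^n$. The degrees of $W\rtimes\Gamma(W)$ are $2^n-1$ and the divisors of $n$. We have
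\begin{align*}
2^{15}-1&=7\cdot31\cdot151, & 2^{51}-1&=7\cdot103\cdot2143\cdot11119\cdot131071,\\
2^{33}-1&=7\cdot23\cdot89\cdot599479, & 2^{55}-1&=23\cdot31\cdot89\cdot881\cdot3191\cdot201961.
\end{align*}
So $K_{2,m}$ is of the form $\overline\Delta(G)$ for $3\le m\le6$.
\end{example}

\begin{example}\label{diam}
The following degree graphs of solvable groups with diameter three are known: one with six vertices \cite{lewis3}, two non-isomorphic ones with seven vertices \cite{LMS}, and three non-isomorphic ones with eight vertices \cite{LS}.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Delta=\Delta(G)$, and let $\C$ be a component of the complement that is neither a vertex nor a star. By Proposition \ref{shape}, if the part of $\C$ containing $\F$ had three or more elements, then $\Delta$ would have at least nine vertices. So this part has two elements.

If $\C$ is complete bipartite, then $\C\cong K_{2,m}$ with $m\geq2$. The same proposition gives $m+c\geq3$.

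Otherwise $\F=\{q_1,q_2\}$ is a part of $\C$. By Proposition \ref{nested} we may assume that $\N(q_2)\subsetneq\N(q_1)$. So $\C\cong B(m,k)$ with $k=|\N(q_1)\setminus\N(q_2)|$. By Proposition \ref{shape}, the three primes $p$, $z_{\{q_1\}}$ and $z_{\F}$ are adjacent to $q_2$, and each of them is complete or lies in $\N(q_1)$. Hence $k+c\geq3$.

Two such components would have four vertices each and would force $c=0$, which violates these inequalities. So there is at most one.

\medbreak We turn to the converse. A graph of diameter three has a connected complement which is not complete bipartite. By what has just been proved, a degree graph of diameter three with at most eight vertices has complement $B(m,k)$, where $k\geq3$ and $m+k\le6$. There are one, two and three such graphs with six, seven and eight vertices, respectively. By Example \ref{diam} all of them occur. By Example \ref{affine}, so do the complements of $K_{2,m}$ for $3\le m\le6$.

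Now use Example \ref{products} to make vertices complete. From $K_{2,3}$ we obtain $K_{2,2}$ together with one isolated vertex. For $k=1,2$, from $B(m,3)$ we obtain $B(m,k)$ together with $3-k$ isolated vertices. Any remaining stars and isolated vertices are supplied by direct factors with new primes.
\end{proof}

\begin{remark}
Count each component in (i) or (ii) of Theorem \ref{main} together with the isolated vertices it requires. There are $2,4,5,6$ such configurations with $5,6,7,8$ vertices, respectively. A union of stars and isolated vertices corresponds to a partition. If $\mathsf p$ is the partition function, the number of degree graphs with $v\le8$ vertices is therefore
$$\mathsf p(v)+2\mathsf p(v-5)+4\mathsf p(v-6)+5\mathsf p(v-7)+6\mathsf p(v-8).$$
This gives the numbers stated in the introduction. For instance, a path on four vertices with one complete vertex added does not occur, but it does occur with two. We make no claim of a classification for nine or more vertices.
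\end{remark}

\end{document}
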